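\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,paralist}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cut Trees and the Optimal Constants of\\ Contraction-Based Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal constants of contraction-based sparsification. It is known that, for every fixed $1\le\alpha<2$, a simple graph with $n$ vertices, minimum degree $\delta$ and edge-connectivity $\lambda$ can be contracted to $O(n/\delta)$ vertices and $O(n)$ edges without destroying any non-trivial cut of size at most $\alpha\lambda$. We show that, as $\delta\to\infty$,
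\[
(q+1+o(1))\,\frac n\delta\ \text{ vertices and }\ (2+q(\alpha-1)+o(1))\,n\ \text{ edges},\qquad q:=\Big\lfloor\frac{2}{2-\alpha}\Big\rfloor,
\]
suffice, and that both constants are best possible for every $\alpha$. For min-cuts, this replaces the bound $30n/\delta$ of Lo, Schmidt and Thorup by $(3+o(1))n/\delta$.

We also cover the whole range of cut sizes in which such a sparsification is possible. For cuts of size at most $\lambda+\delta-t$ with $1\le t\le\lambda$, the worst-case number of vertices is $\Theta(\lambda n/(t\delta))$, and the leading constant changes from $2$ to $4$ around $t=\sqrt\lambda$. Finally, every simple graph has at most $(3+o(1))n/\delta$ many $\delta$-edge-connected components, which is again optimal.
\end{abstract}

\section{Introduction}
In a simple graph of large minimum degree, most pairs of adjacent vertices are not separated by any small cut other than the cuts around single vertices. Contracting such pairs gives a much smaller graph with the same non-trivial small cuts, and many edge-connectivity algorithms rest on this reduction. In this paper, we determine how small the contracted graph is, and how its size depends on the size of the cuts that have to be preserved.

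\subsection{Previous Work}
Kawarabayashi and Thorup~\cite{KT} introduced this kind of sparsification for their deterministic near-linear time min-cut algorithm. Their contractions preserve the non-trivial min-cuts and leave $\tilde O(n/\delta)$ vertices and $\tilde O(n)$ edges. Lo and Schmidt~\cite{LS} used cut trees to reduce these bounds to $O(n/\delta)$ and $O(n)$, and proved the same bounds for preserving all cuts of size less than $\delta$. Lo, Schmidt and Thorup~\cite{LST} gave a near-linear time construction from the cactus representation, and remark that their argument yields fewer than $30n/\delta$ vertices. The examples for tightness in~\cite{LS,LST} need $n/(\delta+1)$ vertices.

For near-minimum cuts, Rubinstein, Schramm and Weinberg~\cite[Lemma~2.6]{RSW} showed that the non-trivial cuts of size at most $\lambda+(\alpha-1)\delta$ contain only $O(n)$ edges in total, for every fixed $\alpha<2$. Ghaffari, Nowicki and Thorup~\cite{GNT} used random $2$-out contractions to preserve all non-trivial cuts of size at most $\alpha\lambda$ with $O(n/\delta)$ vertices and $O(n)$ edges. In both results the hidden constants depend on $\alpha$. The coarsest partition that preserves these cuts is known as the \emph{KT partition}; Apers, Gawrychowski and Lee~\cite{AGL} compute it in randomized near-linear time for $\alpha\le17/16$. Abboud, Krauthgamer and Trabelsi~\cite{AKT} studied related sparsifiers for the \emph{friendly} cuts, in which every vertex keeps a fixed fraction of its edges on its own side.

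Thus the order of magnitude is known for fixed $\alpha$. To our knowledge, the optimal constants were not known for any $\alpha$, including $\alpha=1$.

\subsection{Our Results}
Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:alpha}) gives the optimal constants for both vertices and edges, for every $1\le\alpha<2$. The constant for the vertices is a step function of $\alpha$. The first values are as follows, up to a factor $1+o(1)$ as $\delta\to\infty$.
\[
\begin{array}{c|cccc}
\alpha & [1,\frac43) & [\frac43,\frac32) & [\frac32,\frac85) & [\frac85,\frac53)\\[2pt]\hline
\text{vertices} & 3n/\delta & 4n/\delta & 5n/\delta & 6n/\delta\\
\text{edges} & 2\alpha n & (3\alpha-1)n & (4\alpha-2)n & (5\alpha-3)n
\end{array}
\]
In particular, for fixed $\alpha<4/3$ the worst case needs asymptotically no more vertices than it does for min-cuts. The bounds hold for the KT partition itself, and hence for the output of the algorithm in~\cite{AGL}.

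For cuts of size $\lambda+\delta$, no contraction is possible in general. Theorem~\ref{thm:threshold} describes the approach to this threshold. For cuts of size at most $\lambda+\delta-t$, where $1\le t\le\lambda$, the worst case has $\Theta(\lambda n/(t\delta))$ vertices and $\Theta(\lambda n/t)$ edges. More precisely, its number of vertices is
\[
(2+o(1))\frac{\lambda n}{t\delta}\quad\text{if }\sqrt\lambda\ll t\ll\lambda,\qquad\text{and}\qquad(4+o(1))\frac{\lambda n}{t\delta}\quad\text{if }1\ll t\le\sqrt\lambda .
\]
Theorem~\ref{thm:components} gives the optimal constants for the second sparsifier of~\cite{LS}, and also for cuts of size at most $\gamma\delta$ for every fixed $0<\gamma<1$.

All leading constants are asymptotic in $\delta$ and uniform in $n$; we do not improve the bound $30n/\delta$ for small $\delta$. In the boundary regimes not covered by these theorems, such as $t\sim c\sqrt\lambda$ with $c>2$, or $t=\Theta(\lambda)$ with $\lambda=o(\delta)$, we determine only the order of magnitude.

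\subsection{Technical Overview}
We call a vertex \emph{loose} if it can be moved across one of the cuts to be preserved such that the result is again such a cut, and \emph{firm} otherwise. Non-trivial cuts cannot be uncrossed in general, but they can be uncrossed with respect to the firm vertices. This gives a cut tree in the spirit of~\cite{GH,LS}. It has at most about $n/\delta$ large blocks, and we have to show that there are at most about $q$ loose vertices and small blocks per large block.

A trace argument first bounds the number of loose vertices up to a constant factor; near the threshold $\lambda+\delta$ it already gives the optimal constants. The step function needs two more ideas. By linear algebra over $\mathbb F_2$, too many loose vertices and small blocks give a family of cuts that separates any two large blocks either not at all or at least $q+1$ times. Double counting shows that one of these cuts is too large, provided that no two of the counted vertices are adjacent. We remove such adjacencies by a sampling argument, which uses that the graph is simple.

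\section{Preliminaries}
Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, minimum degree $\delta\ge1$ and edge-connectivity $\lambda\le\delta$. A \emph{cut} is a set $\emptyset\ne X\subsetneq V$; its \emph{sides} are $X$ and $\overline X:=V-X$. It \emph{cuts} the edges between its sides, and their number $d(X)$ is its \emph{size}. It is \emph{non-trivial} if both sides have at least two vertices. We write $d(v,X)$ for the number of neighbors of $v$ in $X$. As $G$ is simple,
\begin{equation}\label{eq:simple}
d(X)\ge|X|(\delta-|X|+1).
\end{equation}

Let $k\ge0$ be an integer, and put
\[
t:=\lambda+\delta-k .
\]
A cut is \emph{light} if it is non-trivial and has size at most $k$. The \emph{atoms} are the maximal vertex sets that no light cut splits. Let $G_k$ be the multigraph obtained by contracting every atom and deleting loops. Among all contractions of $G$ that preserve every light cut, $G_k$ has the fewest vertices and the fewest edges. The atoms arise from $V$ by $|V(G_k)|-1$ successive splits of one part along a light cut, so
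\begin{equation}\label{eq:edges}
|E(G_k)|\le k\,(|V(G_k)|-1).
\end{equation}

The \emph{corners} of two cuts $X$ and $Y$ are the four intersections of a side of $X$ with a side of $Y$. The cuts \emph{cross} if no corner is empty. We use the standard inequalities
\[
d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y),\qquad d(X)+d(Y)\ge d(X-Y)+d(Y-X).
\]
If $X$ and $Y$ cross and a third cut crosses neither, then a side of the third cut lies in one corner of $X$ and $Y$. Hence, if $Y$ crosses a member $X$ of a non-crossing family, then every corner of $X$ and $Y$ crosses fewer members of the family than $Y$ does.

As in~\cite{LS}, we consider trees $T$ whose vertices, called \emph{blocks}, partition $V$. Deleting an edge of $T$ divides $V$ into the two sides of a \emph{tree cut}. Given an integer $D\ge2$, a block is \emph{small} if it has degree at most $D$ in $T$ and at most $\delta/2$ vertices, and \emph{large} otherwise. The first two parts of the next lemma follow the counting of~\cite{LS,LST}.

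\begin{lemma}\label{lem:blocks}
Let $k\le2\delta-3$, and let $T$ be a tree all of whose tree cuts are light.
\begin{compactitem}
\item[(i)] Both sides of every light cut have at least $\max\{3,\delta\}$ vertices.
\item[(ii)] $T$ has $O(n/\delta)$ blocks.
\item[(iii)] Let $\delta$ be large in terms of $D$. Then every leaf block is large, and there are at most $(1+O(1/D))n/\delta$ large blocks. Every small block has at most $4D$ vertices, each of degree at most $4D\delta$.
\end{compactitem}
\end{lemma}
\begin{proof}
If $2\le|X|\le\max\{2,\delta-1\}$, then $d(X)\ge2\delta-2$ by~\eqref{eq:simple}. This gives~(i).

For~(ii), we may assume $\delta\ge20$. By~(i), $T$ has at most $n/\delta$ leaves. Hence it has $O(n/\delta)$ blocks of degree at least three, and the blocks of degree two form $O(n/\delta)$ paths. The union $X$ of five consecutive blocks of such a path satisfies $|X|\ge5$ and $d(X)<4\delta\le5(\delta-4)$. Thus $|X|>\delta-4$ by~\eqref{eq:simple}, and (ii) follows.

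A block $B$ of degree at most $D$ satisfies $|B|(\delta-|B|+1)\le d(B)\le2D\delta$. If it is small, then $|B|\le4D$, and its vertices have degree at most $2D\delta+4D$. If it is large, then $|B|\ge\delta-4D$. At most $2|V(T)|/D$ blocks have degree greater than $D$. Together with (i) and (ii), this proves~(iii).
\end{proof}

\section{Contraction-Based Sparsification}\label{sec:main}
We first introduce the cut tree, then derive the upper bounds, and finally give matching examples. The proofs of Proposition~\ref{prop:tree} and of Lemmas~\ref{lem:trace}, \ref{lem:certificate} and~\ref{lem:redirect} are in Appendix~\ref{sec:app}.

\subsection{A Cut Tree for the Firm Vertices}
In this subsection, let $k\le2\delta-3$.

\begin{definition}
A vertex $v$ is \emph{loose} if there is a set $C\subseteq V-v$ such that both $C$ and $C+v$ are light cuts. All other vertices are \emph{firm}.
\end{definition}

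Note that every loose vertex is an atom by itself.

\begin{lemma}\label{lem:firm}
A light cut cuts fewer than $d(v)/2$ edges at any firm vertex $v$. Hence, a corner of two light cuts that contains a firm vertex has at least two vertices.
\end{lemma}
\begin{proof}
If a light cut $X\ni v$ cuts at least $d(v)/2$ edges at $v$, then $d(X-v)\le d(X)$. By Lemma~\ref{lem:blocks}(i), $X-v$ is light, so $v$ is loose. Consequently, two light cuts cannot cut all edges at a firm vertex.
\end{proof}

\begin{definition}
A \emph{firm tree} of $G$ is a tree $T$ on a partition of $V$ such that
\begin{compactitem}
\item[(i)] every block contains a firm vertex, unless $G$ has none and $V$ is the only block,
\item[(ii)] every tree cut is a smallest light cut separating some two firm vertices, and
\item[(iii)] the firm vertices of each block lie in one atom.
\end{compactitem}
A \emph{witness} of a loose vertex $v$ is a set $C_v\subseteq V-v$ such that $C_v$ and $C_v+v$ are light, $d(v,C_v)\le d(v)/2$, and $C_v$ crosses no tree cut when all cuts are restricted to $V-v$.
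\end{definition}

\begin{proposition}\label{prop:tree}
$G$ has a firm tree, and every loose vertex has a witness with respect to it.
\end{proposition}

We fix such a tree and such witnesses, and write $\mu_v:=d(C_v)$ and $x_v:=d(v,C_v)$. Then $\lambda\le\mu_v\le k$ and $d(v)\le2d(C_v+v)\le2k$. Since $d(C_v+v)=\mu_v+d(v)-2x_v$, we have
\begin{equation}\label{eq:flip}
d(v)-2x_v\le k-\mu_v,\qquad\text{and hence}\qquad 2x_v\ge\mu_v-\lambda+t .
\end{equation}
Moving a single vertex in this way is also a basic step in~\cite{KT,RSW}. The next lemma turns~\eqref{eq:flip} into a bound on the number of loose vertices.

\begin{lemma}\label{lem:trace}
Let $x\ge1$ and $2\le s\le\delta/4$ be such that $x_v\ge x$ and $\mu_v\le sx_v$ for every loose vertex $v$. Let $\rho n/\delta$ be the number of loose vertices. Then $\rho\le32s$. If $s\ge64$, then moreover
\[
\Big(1-\frac s\delta-\frac{32}s\Big)^2\rho\ \le\ s\cdot\min\Big\{2,\ 1+\sqrt{32s/x}\Big\}.
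\]
\end{lemma}

\subsection{Preserving Non-Trivial Near-Minimum Cuts}
The step function comes from a purely combinatorial lemma with the following setting. Let $q\ge1$ be an integer. Let $W\neq\emptyset$ and $H$ be disjoint finite sets, whose elements are called \emph{terminals} and \emph{hubs}. A \emph{split} is a bipartition of $W\cup H$ with a terminal on each side. We are given a tree whose blocks partition $W\cup H$ such that every hub is a block by itself and is not a leaf. The splits given by the tree edges at hubs are the \emph{legs}. We are also given a multiset $\cF$ of splits, none of which crosses a leg.

\begin{definition}
A non-empty multiset $\cI$ of splits is \emph{robust} if any two terminals are separated either by no member or by at least $q+1$ members of $\cI$. It \emph{isolates} a hub if every terminal is separated from this hub by some member. A \emph{certificate} is a robust multiset that, for some $j\ge0$, consists of a sub-multiset of $\cF$ and $j$ additional legs, and isolates at least $j$ hubs.
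\end{definition}

\begin{lemma}\label{lem:certificate}
If $|\cF|+|H|>q(|W|-1)$, then there is a certificate.
\end{lemma}

The second lemma redirects the edges at a vertex set $U$ such that almost all of $U$ becomes independent, while almost all cuts of a given family hardly grow. Equal cuts may occur as different members of the family.

\begin{lemma}\label{lem:redirect}
Let $K\ge1$ and $0<\zeta\le1$, and let $\delta$ be large in terms of $K$ and $\zeta$. Let $U\subseteq V$ satisfy $\sum_{v\in U}d(v)\le Kn$, and let $\cC$ be a family of at most $Kn/\delta$ cuts of size at most $2\delta$. Let some of the vertices $v\in U$ be assigned a member $C_v$ of $\cC$. Then there is a set $R\subseteq U\cup\cC$ with $|R|\le\zeta n/\delta$ and, for every $v\in U-R$, a map $\pi_v$ from all but at most $\zeta\delta$ neighbors of $v$ to $V-(U-R)$ such that
\begin{compactitem}
\item[(i)] if $C_v$ is defined, then $C_v\notin R$, and $a$ and $\pi_v(a)$ always lie on the same side of $C_v$, and
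\item[(ii)] if $S\in\cC-R$ separates $v$ from $\pi_v(a)$, then $S$ separates $v$ from $a$ and cuts at least $\delta^{2/3}$ edges at $v$.
\end{compactitem}
\end{lemma}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Fix real numbers $\sigma\ge2$ and $\tau>0$, and let $q:=\lfloor\sigma\rfloor$. Let $G$ be a simple graph and let $k\ge\lambda$ satisfy $\lambda+\delta-k\ge\max\{\tau\delta,\,2\lambda/\sigma\}$. Then, as $\delta\to\infty$,
\[
|V(G_k)|\le(q+1+o(1))\frac n\delta\qquad\text{and}\qquad|E(G_k)|\le\big(2\lambda+q(k-\lambda)\big)\frac n\delta+o(n).
\]
\end{theorem}
\begin{proof}
We choose first a large constant $D$, then $K$, then a small $\zeta>0$, and finally take $\delta$ large. In particular, $k\le2\delta-3$. By~\eqref{eq:flip} and $\mu_v\ge\lambda$, every loose vertex satisfies
\begin{equation}\label{eq:loose}
x_v\ge\tau\delta/2\qquad\text{and}\qquad\mu_v\le\sigma x_v .
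\end{equation}
As $\lambda\le\delta$, $\sigma<q+1$ and $q\ge2$, we also have
\begin{equation}\label{eq:k}
k\le\Big(2-\frac2\sigma\Big)\delta\le\frac{2q}{q+1}\,\delta\le\frac49(q+1)\delta .
\end{equation}
By Lemma~\ref{lem:trace}, there are at most $32\sigma n/\delta<n$ loose vertices. Hence every block of the firm tree $T$ contains a firm vertex.

\medskip\noindent\emph{Redirecting edges.}
Let $U$ consist of the loose vertices and the vertices of the small blocks. Let $\cC$ consist of the tree cuts and the witnesses. The vertices of $U$ have degree at most $4D\delta$. By Lemma~\ref{lem:blocks}, we can apply Lemma~\ref{lem:redirect} with some $K=K(\sigma,D)$. Put $\cC^*:=\cC-R$. Obtain $U^*$ from $U-R$ by deleting every small block that meets $R$ or is incident with a tree edge whose cut is in $R$. Then $|U-U^*|\le8D\zeta n/\delta$.

Let $G^*$ be the multigraph on $V$ that has the edges of $G-U$ and one edge $v\pi_v(a)$ for each $v\in U^*$ and each $a$ in the domain of $\pi_v$. We write $d^*$ for its degrees and cut sizes. The set $U^*$ is independent in $G^*$, and the following holds for all $v\in U^*$ and $S\in\cC^*$.
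\begin{compactitem}
\item[(a)] $d^*(v)\ge d(v)-\zeta\delta$, and $S$ cuts at most as many edges at $v$ in $G^*$ as in $G$.
\item[(b)] If $v$ is loose, then $C_v\in\cC^*$, and $v$ has at least $x_v-\zeta\delta$ and at most $d(v)-x_v$ edges of $G^*$ to each side of $C_v$.
\item[(c)] $d^*(S)\le d(S)+\zeta\delta$.
\end{compactitem}
Here (a) and (b) are immediate. For (c), every edge of $G^*$ cut by $S$ arises from an edge of $G$ cut by $S$. Two of them arise from the same edge only if $S$ cuts at least $\delta^{2/3}$ edges at both of its ends. There are at most $4\delta^{1/3}$ such vertices, and they span at most $8\delta^{2/3}\le\zeta\delta$ edges of $G$.

Let the terminal set $W$ consist of $U-U^*$ and one firm vertex of every large block, so that
\begin{equation}\label{eq:W}
|W|\le(1+O(1/D)+8D\zeta)\,n/\delta .
\end{equation}
Every vertex outside $U^*$ lies in the atom of a terminal. Let the hub set $H$ consist of one firm vertex of every small block contained in $U^*$. Let $\cF$ consist of the witnesses of the loose vertices in $U^*$. Restricting $T$ and $\cF$ to $W\cup H$ gives the setting of Lemma~\ref{lem:certificate}; by~(b), these witnesses have a terminal on each side. All legs and all members of $\cF$ come from $\cC^*$.

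\medskip\noindent\emph{There is no certificate.}
Suppose that a certificate $\cI$ consists of $j$ legs and the witnesses of a set $I$ of loose vertices. We regard its members as cuts of $G$. They divide $V-U^*$ into classes of vertices that they do not separate. Call two edges $va,vb$ of $G^*$ with $v\in U^*$ a \emph{good pair} if $a$ and $b$ lie in different classes. As $\cI$ is robust, at least $q+1$ members of $\cI$ cut an edge of any good pair.

By~(b), there are at least $x_v-\zeta\delta$ disjoint good pairs at every $v\in I$. Let $v$ be an isolated hub. Every class is separated from $v$ by a member of $\cC^*$. By~(a) and Lemma~\ref{lem:firm}, it receives fewer than $d(v)/2$ edges from $v$. The edges at $v$ therefore contain at least
\[
\min\{\lfloor d^*(v)/2\rfloor,\ d^*(v)-d(v)/2\}\ge(1/2-2\zeta)\delta
\]
disjoint good pairs. Since $U^*$ is independent, pairs at different vertices are disjoint. With (c) and~\eqref{eq:loose}, we obtain
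\[
(q+1)\Big(\sum_{v\in I}(x_v-\zeta\delta)+j\Big(\frac12-2\zeta\Big)\delta\Big)\le\sum_{S\in\cI}d^*(S)\le\sum_{v\in I}(\sigma x_v+\zeta\delta)+j(k+\zeta\delta).
\]
Take $\zeta$ so small that $(q+2)\zeta<(q+1-\sigma)\tau/2$ and $(2q+3)\zeta<(q+1)/18$. By~\eqref{eq:loose} and~\eqref{eq:k}, each $v\in I$ and each of the $j$ legs then contributes more to the left side than to the right side. This is a contradiction, as $\cI$ is non-empty.

\medskip\noindent\emph{Counting vertices.}
Lemma~\ref{lem:certificate} now gives $|\cF|+|H|\le q(|W|-1)$. Every atom contains a terminal, a hub or a loose vertex of $U^*$. Hence
\begin{equation}\label{eq:V}
|V(G_k)|\le(q+1)|W| .
\end{equation}

\noindent\emph{Counting edges.}
For an integer $\theta$, let $N_\theta$ be the number of classes into which the cuts $S\in\cC^*$ with $d(S)\le\theta$ divide $W$. Let $\ell_\theta$ be the number of loose $v\in U^*$ with $\mu_v\le\theta$. Then
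\begin{equation}\label{eq:theta}
\ell_\theta\le qN_\theta ,
\end{equation}
since otherwise Lemma~\ref{lem:certificate}, applied to these witnesses with one terminal per class and no hubs, would give a certificate.

Starting from the partition $\{V\}$, we process the cuts $S\in\cC^*$ in order of non-decreasing $d(S)$. Each time, we split along $S$ every part that has terminals on both sides of $S$. The cuts of size at most $\theta$ perform exactly $N_\theta-1$ splits. By~(c), the number $e_0$ of edges of $G^*$ between the final parts satisfies
\begin{equation}\label{eq:e0}
e_0\le\lambda N_k+\sum_{\theta=\lambda}^{k-1}(N_k-N_\theta)+\zeta\delta N_k .
\end{equation}
No cut of $\cC^*$ separates two vertices of $V-U^*$ in the same final part.

For $v\in U^*$, let $p_v$ be the number of edges of $G^*$ from $v$ to its own part. If $v$ is loose, then (a), (b) and~\eqref{eq:flip} give $2p_v-d^*(v)\le k-\mu_v+\zeta\delta$. If $v$ is firm, its block lies in $U^*$, so one of the tree cuts at this block cuts all these $p_v$ edges. Then (a) and Lemma~\ref{lem:firm} give $2p_v-d^*(v)\le\zeta\delta$. Moreover, $\sum_{v\in U^*}(d^*(v)-p_v)\le e_0$, as $U^*$ is independent.

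Now consider the edges of $G$ between different atoms. At most $32D^2\zeta n$ of them meet $U-U^*$, and at most $\sum_{v\in U^*}d^*(v)+K\zeta n$ meet $U^*$. The others lie in $G-U$ and are cut by a tree cut. Apart from at most $2\zeta n$ edges cut by members of $R$, they join different final parts. With error terms $\eta,\eta'=O((D^2+K)\zeta n)$, we conclude that
\begin{align*}
|E(G_k)|&\le e_0+\sum_{v\in U^*}p_v+\eta\ \le\ 2e_0+\sum_{v\in U^*}\big(2p_v-d^*(v)\big)+\eta\\
&\le2\lambda N_k+\sum_{\theta=\lambda}^{k-1}\big(2(N_k-N_\theta)+\ell_\theta\big)+\eta'\tag{by~\eqref{eq:e0}}\\
&\le\big(2\lambda+q(k-\lambda)\big)|W|+\eta'.\tag{by~\eqref{eq:theta} and $q\ge2$}
\end{align*}
Since $D$ can be arbitrarily large and then $\zeta$ arbitrarily small, this bound, \eqref{eq:W} and~\eqref{eq:V} prove the theorem.
\end{proof}

Taking $k=\lfloor\lambda+(\alpha-1)\delta\rfloor$, $\sigma=2/(2-\alpha)$ and $\tau=2-\alpha$ gives the result stated in the abstract.

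\begin{corollary}\label{cor:alpha}
Fix $1\le\alpha<2$ and let $q:=\lfloor2/(2-\alpha)\rfloor$. Every simple graph can be contracted to at most $(q+1+o(1))n/\delta$ vertices and at most $(2+q(\alpha-1)+o(1))n$ edges such that every non-trivial cut of size at most $\lambda+(\alpha-1)\delta$ is preserved. This includes all non-trivial cuts of size at most $\alpha\lambda$.
\end{corollary}

\subsection[Preserving Cuts of Size close to lambda+delta]{Preserving Cuts of Size close to $\boldsymbol{\lambda+\delta}$}
When $t=o(\lambda)$, the blocks of the firm tree contribute only a lower-order term, and Lemma~\ref{lem:trace} gives the leading term.

\begin{theorem}\label{thm:threshold}
Let $G$ be a simple graph and $k=\lambda+\delta-t$ with $1\le t\le\lambda$. Then $G_k$ has $O(\lambda n/(t\delta))$ vertices and $O(\lambda n/t)$ edges, with absolute constants. Let further $x:=\lceil t/2\rceil$, and suppose that $\lambda/x\to\infty$ and $\lambda/x=o(\delta)$. Then
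\begin{compactitem}
\item[(i)] $|V(G_k)|\le(2+o(1))\,\lambda n/(x\delta)$, and
\item[(ii)] $|V(G_k)|\le(1+o(1))\,\lambda n/(x\delta)$ if in addition $x^2/\lambda\to\infty$.
\end{compactitem}
\end{theorem}
\begin{proof}
Put $s:=2+(\lambda-t)/x$, so that $\lambda/x\le s\le(\lambda+1)/x$ and $2\le s\le2\lambda/t$. If $k\ge2\delta-2$, then $x=1$ and $s\ge\delta$. If $s>\delta/4$, the first vertex bound is trivial, and this case does not arise in (i) and (ii). So assume $s\le\delta/4$, which implies $k\le2\delta-3$.

By~\eqref{eq:flip}, every loose vertex has $x_v\ge x$ and $\mu_v\le2x_v+\lambda-t\le sx_v$. By Proposition~\ref{prop:tree} and Lemma~\ref{lem:blocks}(ii), only $O(n/\delta)$ atoms contain a firm vertex. All three vertex bounds now follow from Lemma~\ref{lem:trace}, and the edge bound follows from~\eqref{eq:edges}.
\end{proof}

\subsection[Preserving Cuts below the Minimum Degree]{Preserving Cuts below the Minimum Degree}
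If $k<\delta$, every cut of size at most $k$ is light, and the atoms are the $(k+1)$-edge-connected components.

\begin{theorem}\label{thm:components}
Let $G$ be a simple graph, and let $\delta\to\infty$.
\begin{compactitem}
\item[(i)] If $k<\delta$, then $G_k$ has at most $(3+o(1))n/\delta$ vertices and at most $(2+o(1))n$ edges.
\item[(ii)] Fix $0<\gamma<1$ and let $r:=\lceil1/\gamma\rceil$. If $k\le\gamma\delta$, then $G_k$ has at most $(\frac r{r-1}+o(1))n/\delta$ vertices and at most $(\frac r{r-1}+o(1))kn/\delta$ edges.
\end{compactitem}
\end{theorem}
\begin{proof}
Contract the edges of weight greater than $k$ in a Gomory--Hu tree~\cite{GH}. This gives a tree $T$ whose blocks are the atoms and whose tree cuts are light. Fix $D$ and mark all large blocks. Mark at most $|V(T)|/D$ further blocks such that every component of the unmarked blocks has at most $D$ blocks. To do so, root $T$, and repeatedly mark a lowest block whose subtree has more than $D$ blocks and set this subtree aside. By Lemma~\ref{lem:blocks}, the number $N$ of marked blocks is at most $(1+O(1/D))n/\delta$.

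Consider a component with $j$ blocks, whose union is $X$, and with $g$ tree edges leaving it. All leaves are marked, so $g\ge2$. Since $|X|\le4D^2$, inequality~\eqref{eq:simple} gives
\[
j(\delta-4D^2)\le d(X)\le gk .
\]
Contracting each component gives a tree $T'$. Counting its edges shows that the numbers $g-1$ sum to at most $N-1$ over all components. In particular, $T'$ has fewer than $2N$ edges.

In case~(i), $j\le D$ and large $\delta$ imply $j\le g\le2(g-1)$. Thus $T$ has at most $3N$ blocks. Every edge of $G_k$ is cut by a tree cut of $T'$ or lies inside one of the sets $X$, so there are at most $2kN+O(D^4N)$ edges. In case~(ii), $1/\gamma>r-1$ implies $g>j(r-1)$ for large $\delta$, that is, $j\le(g-1)/(r-1)$. Thus $T$ has at most $\frac r{r-1}N$ blocks, and~\eqref{eq:edges} bounds the edges. As $D$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Tightness}
We give matching examples. Each consists of $N$ disjoint copies $A_1,\dots,A_N$ of $K_{\delta+1}$, where $N\to\infty$, and some further vertices called \emph{connectors}. A cut that splits one of the cliques has size at least $\delta$.

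\paragraph{Independent connectors.}
Let $1\le t\le\lambda\le\delta$, $k=\lambda+\delta-t$, $x=\lceil t/2\rceil$ and $Q=\lfloor\lambda/x\rfloor$. Write $\lambda=y_1+\dots+y_Q$ with integers $x\le y_j\le2x-1\le t$. For each $i<N$, add $Q$ connectors, and join the $j$-th to $y_j+k-\lambda\le\delta$ vertices of $A_i$ and to $y_j$ vertices of $A_{i+1}$.

The connectors have degree at least $t+k-\lambda=\delta$, and $A_N$ contains a vertex of degree $\delta$. The connectors are pairwise non-adjacent, and consecutive cliques are joined by $\lambda$ edge-disjoint paths. The cut immediately before $A_{i+1}$ has size $\lambda$, so the edge-connectivity is $\lambda$. Moving one of the $Q$ connectors across this cut gives a cut of size $k$. Hence every connector is an atom, and
\[
|V(G_k)|\ge N+Q(N-1),\qquad|E(G_k)|\ge\big(2\lambda+Q(k-\lambda)\big)(N-1),
\]
while $n=N(\delta+1)+Q(N-1)$. This matches the orders of magnitude in Theorem~\ref{thm:threshold} for all parameters, and the constant in its part~(ii). For even $t$ and $\sigma=2\lambda/t$, it matches both bounds of Theorem~\ref{thm:main}.

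For Corollary~\ref{cor:alpha}, let $\lambda=\delta$ be a multiple of $q$ and let $k=\lfloor\alpha\delta\rfloor$. Then $x=\lceil(2-\alpha)\delta/2\rceil\le\delta/q$, and thus $Q=q$. Both constants are therefore optimal for every $\alpha$, even if only the cuts of size at most $\alpha\lambda$ are to be preserved.

\paragraph{Adjacent connectors.}
With the same parameters, suppose $x^2\le\lambda$ and $\delta\ge4$. Then $Q\ge x$ and $\delta\ge2x$. For each $i<N$, add an $x$-regular bipartite graph with $Q$ connectors in each class. Join each vertex of the first class to $\delta-x$ vertices of $A_i$, and each vertex of the second class to $\delta-x$ vertices of $A_{i+1}$. Add $\lambda-Qx$ edges between $A_i$ and $A_{i+1}$.

Again, consecutive cliques are joined by $\lambda$ edge-disjoint paths, and at least $\delta$ edges leave every non-empty set of connectors. The cut between the two classes has size $\lambda$ and is thus a min-cut. Moving one of the $2Q$ connectors across it gives size $\lambda+\delta-2x\le k$. Hence there are at least $2Q(N-1)$ atoms, and Theorem~\ref{thm:threshold}(i) is optimal for $x^2\le\lambda$.

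\paragraph{Cuts below the minimum degree.}
Let $\delta$ be even. For each $i<N$, add two adjacent connectors $u$ and $v$. Give $u$ exactly $\delta/2$ neighbors in $A_i$ and $\delta/2-1$ in $A_{i+1}$, and give $v$ exactly $\delta/2-1$ neighbors in $A_i$ and $\delta/2$ in $A_{i+1}$. The cuts before $u$, between $u$ and $v$, and after $v$ have size $\delta-1$. Thus $G_{\delta-1}$ has $3N-2$ vertices and $(2\delta-1)(N-1)$ edges, which matches Theorem~\ref{thm:components}(i).

For part~(ii), let $r$ divide $\delta$ and let $k=\lfloor\gamma\delta\rfloor\ge\delta/r$. Start with one clique. Then, $j$ times, add $r-1$ new cliques and a connector with $k$ neighbors in each new clique and in the first clique. The graph $G_k$ has $rj+1$ vertices and $rkj$ edges, while $N=(r-1)j+1$.

\medskip
Finally, the condition $k<\lambda+\delta$ is necessary. If $G$ is $\delta$-regular and has a min-cut with at least three vertices on each side, then moving any vertex across this cut gives a non-trivial cut of size at most $\lambda+\delta$. Hence $G_{\lambda+\delta}=G$.

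\appendix
\section{Proofs for Section~\ref{sec:main}}\label{sec:app}
We begin with the construction of the firm tree. It is the uncrossing of Gomory and Hu~\cite{GH}, with Lemma~\ref{lem:firm} ensuring that all cuts stay non-trivial.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Start with the single block $V$, and maintain Conditions (i) and (ii). Suppose that a light cut separates two firm vertices $u,w$ of a block $B$. Among the smallest light cuts separating them, choose $Y$ to cross as few tree cuts as possible.

Assume that $Y$ crosses a tree cut $X$, say with $B\subseteq X$. Let $a\in X$ and $b\notin X$ be firm vertices for $X$ as in Condition~(ii). After complementing $Y$ if necessary, $b\notin Y$. The cut $X\cup Y$ separates $a$ from $b$. Its complement is a corner containing $b$, so it is non-trivial by Lemma~\ref{lem:firm}. Hence $d(X\cup Y)\ge d(X)$, and so $d(X\cap Y)\le d(Y)$. The corner $X\cap Y$ contains exactly one of $u,w$, and is non-trivial by the same lemma. It crosses fewer tree cuts than $Y$, a contradiction.

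Thus $Y$ crosses no tree cut. As $Y$ splits $B$, every component of $T-B$ lies on one side of $Y$. Replace $B$ by the adjacent blocks $B\cap Y$ and $B-Y$, and attach each component to the block on its side. This preserves (i) and (ii), and the process ends with a firm tree.

Now let $v$ be loose. Call $C\subseteq V-v$ \emph{admissible} if $C$ and $C+v$ are light. In that case, $V-v-C$ is admissible as well. Choose an admissible $C$ that crosses as few tree cuts as possible within $V-v$. Assume that it crosses a tree cut $X$, say with $v\notin X$, and take $a\in X$ and $b\notin X$ as before. Replacing $C$ by $V-v-C$ if necessary, we have $a\notin C$. Then $X-C=X-(C+v)$ separates $a$ from $b$ and is non-trivial by Lemma~\ref{lem:firm}. So $d(X-C)\ge d(X)$, which implies
\[
d(C-X)\le d(C)\le k\qquad\text{and}\qquad d((C-X)+v)\le d(C+v)\le k .
\]
The set $(C-X)+v$ has at least two vertices and is disjoint from $X$, so it is light. By Lemma~\ref{lem:blocks}(i), it has at least three vertices, so $C-X$ is light too. Thus $C-X$ is admissible and crosses fewer tree cuts, a contradiction. One of $C$ and $V-v-C$ contains at most half of the neighbors of $v$, and this one is a witness.
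\end{proof}

The next proof uses that the two-step random walk on a simple graph has trace at most $n/\delta$. It is inspired by the sum of excess resistances studied by Coppersmith, Feige and Shearer~\cite{CFS}.

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
For $f\in\mathbb R^V$, let $Pf(v)$ be the average of $f$ over the neighbors of $v$. Orient the edges arbitrarily, and let $\nabla f\in\mathbb R^E$ list the differences of $f$ along them. The operator $P$ has an eigenbasis $f_1,\dots,f_n$ that is orthonormal for the inner product $\sum_vd(v)f(v)g(v)$, with eigenvalues $\nu_i\in[-1,1]$. The vectors $\nabla f_i$ are pairwise orthogonal in the standard inner product of $\mathbb R^E$. Let $M$ be the symmetric operator on $\mathbb R^E$ that multiplies $\nabla f_i$ by $\nu_i$ and vanishes on the orthogonal complement of these vectors. Then $M\nabla f=\nabla Pf$, $\|M\|\le1$, and
\[
\tr M^2\le\tr P^2=\sum_{v\in V}\sum_{u\in N(v)}\frac1{d(u)d(v)}\le\frac n\delta .
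\]

For a loose vertex $v$, let $y_v\in\mathbb R^E$ be the unit vector with entries $\pm x_v^{-1/2}$ on the edges between $v$ and $C_v$, signed such that
\[
\langle y_v,\nabla f\rangle=x_v^{-1/2}\sum_{a\in N(v)\cap C_v}\big(f(a)-f(v)\big).
\]
Let $f$ be the indicator vector of $C_v$. Then $\|\nabla f\|^2=\mu_v$, $Pf(v)=x_v/d(v)$, and $\sum_{a\in C_v}(1-Pf(a))\le\mu_v/\delta\le sx_v/\delta$. Therefore
\[
\langle My_v,\nabla f\rangle=\langle y_v,\nabla Pf\rangle\ge\sqrt{x_v}\,\Big(1-\frac s\delta-\frac{x_v}{d(v)}\Big).
\]
The bracket is at least $1/4$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lower}
\|My_v\|^2\ge\frac{x_v}{\mu_v}\Big(1-\frac s\delta-\frac{x_v}{d(v)}\Big)^2\ge\frac1{16s}.
\end{equation}
If $s\ge64$, we even have
\begin{equation}\label{eq:lower2}
\|My_v\|^2\ge\frac1s\Big(1-\frac s\delta-\frac{32}s\Big)^2 .
\end{equation}
For $x_v\le32\delta/s$, this is immediate from~\eqref{eq:lower}. Otherwise $x_v/\mu_v\ge16/s$, and~\eqref{eq:lower} gives $\|My_v\|^2\ge1/s$.

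For an upper bound, let $z_i$ be the non-zero eigenvalues of $\sum_vy_vy_v^{\mathsf T}$, with orthonormal eigenvectors $g_i$. Every edge lies in the support of at most two of the unit vectors $y_v$, so $z_i\le2$. The $z_i$ are also eigenvalues of the Gram matrix of the $y_v$, which has unit diagonal. Since $G$ is simple, its row $v$ has at most $x_v$ non-zero off-diagonal entries, each of absolute value at most $(x_vx)^{-1/2}$. Hence $\sum_i(z_i-1)^2\le\rho n/(\delta x)$. The numbers $w_i:=\|Mg_i\|^2$ lie in $[0,1]$ and sum to at most $n/\delta$. Using $z_i\le2$, or applying Cauchy--Schwarz to $\sum_i(z_i-1)w_i$, we get
\[
\sum_v\|My_v\|^2=\sum_iz_iw_i\le\frac n\delta\min\Big\{2,\ 1+\sqrt{\rho/x}\Big\}.
\]
With~\eqref{eq:lower}, this gives $\rho\le32s$. With~\eqref{eq:lower2}, it then gives the second claim.
\end{proof}

We turn to the certificates. The count $|\cI|\le q\rk(\cI)$ below is the one from the matroid partition theorem~\cite{Ed}, although we do not need that theorem.

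\begin{proof}[Proof of Lemma~\ref{lem:certificate}]
The terminals on either side of a split define the same vector in $\mathbb F_2^W/\langle\mathbf1\rangle$. Let $\rk$ denote the rank in this space, which has dimension $|W|-1$. Call a multiset $\cI$ of splits \emph{dense} if $|\cI|>q\rk(\cI)$. Every minimal dense multiset is robust. Indeed, if two terminals were separated by at least one and at most $q$ members, then deleting these members would lower the rank and leave a dense multiset. This proves the lemma whenever $\cF$ has a dense sub-multiset, and in particular for $H=\emptyset$.

\medskip\noindent\emph{One hub.}
Let $H=\{v\}$, and assume that $\cF$ has no dense sub-multiset. Represent every split by the indicator vector in $\mathbb F_2^W$ of the terminals that it separates from $v$. Let $\rk^+\ge\rk$ be the rank of these vectors. Every $\cI\subseteq\cF$ satisfies $|\cI|\le q\rk^+(\cI)$; call it \emph{tight} if equality holds. By submodularity of the rank, unions of tight sets are tight, where copies of a split count as distinct elements.

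Let $L_1,\dots,L_r$ be the legs. Their vectors sum to $\mathbf1$. Since $|\cF|\ge q(|W|-1)$, each $\cF+L_i$ is dense. It contains a minimal dense multiset, which has the form $\cI_i+L_i$ with $\cI_i\subseteq\cF$. As $\cI_i$ is not dense,
\[
|\cI_i|=q\rk(\cI_i)=q\rk(\cI_i+L_i).
\]
If some $\cI_i+L_i$ isolates $v$, it is a certificate. Otherwise, for every $i$, all vectors of $\cI_i+L_i$ vanish at a common terminal. They do not span $\mathbf1$, so $\rk^+$ and $\rk$ agree on $\cI_i+L_i$ and on $\cI_i$. Thus $\cI_i$ is tight and spans the vector of $L_i$ in $\mathbb F_2^W$. The union $\cI$ of all $\cI_i$ is then tight and spans $\mathbf1$. So $|\cI|=q\rk^+(\cI)>q\rk(\cI)$, contrary to our assumption.

\medskip\noindent\emph{Several hubs.}
We use induction on $|H|$. Root the tree at a leaf, and let $v$ be a hub with no hub below it. Let $L$ be the union of the blocks in the subtree at $v$, and put $N:=|L\cap W|$. We also write $L$ for the corresponding leg. Let $\cF_1$ consist of the members of $\cF$ that do not divide the complement of $L$. The remaining members form $\cF_2$; they do not divide $L$, since they do not cross it.

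The \emph{inner instance} is obtained by contracting the complement of $L$ to a terminal $o$, and the \emph{outer instance} by contracting $L$ to a terminal $z$. Splits and legs of either instance are naturally splits and legs of the original instance.

Let $c\ge0$ be the least integer such that the inner instance has a certificate for the multiset consisting of $\cF_1$ and $c$ new copies of $L$. Then $c\le q+1$, as $q+1$ copies are robust. If $c=0$, this certificate is one for the original instance. So let $c\ge1$. By the case of one hub, $c\le qN-|\cF_1|$. The certificate uses all $c$ new copies; let $\cI_1$ be the rest of it.

In the outer instance, take $\cF_2$ and $q+1-c$ new copies of $L$. There are $|W|-N+1$ terminals, and
\[
|\cF_2|+(q+1-c)+(|H|-1)\ge|\cF|+|H|+q-qN>q(|W|-N).
\]
By induction, there is a certificate. If it uses no new copy, it is one for the original instance. Otherwise $c\le q$; let $\cI_2$ be this certificate without the new copies.

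We claim that $\cI_1+\cI_2$ is a certificate. By robustness of the two certificates, $\cI_1$ separates every terminal in $L$ from $o$ at least $q+1-c\ge1$ times, and $\cI_2$ separates every terminal outside $L$ from $z$ at least $c\ge1$ times. So two terminals on different sides of $L$ are separated at least $q+1$ times, and every hub is separated from all terminals on the other side of $L$. Two elements on the same side of $L$ are separated exactly as often as in the inner or outer certificate. Hence $\cI_1+\cI_2$ is robust and isolates every hub that one of the two certificates isolates. There are at least as many such hubs as additional legs.
\end{proof}

The last proof uses sunflowers~\cite{ER}. We find them by the usual choice of a maximal frequent subset, as in~\cite{ALWZ}.

\begin{proof}[Proof of Lemma~\ref{lem:redirect}]
Put $p:=\zeta^2/(11K)$ and $b:=\lceil1/p\rceil$, and choose an integer $r\ge2$ with $(1-p^b)^r\le p$. In a family of sets, possibly with repetitions, call $Y$ a \emph{kernel} if at least $\delta^{2/3}$ members contain $Y$, and some $r$ of them are pairwise disjoint outside $Y$.

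We claim that, if all members have at most $b$ elements, then all but at most $p\delta$ members contain a kernel. Suppose that $h>p\delta$ members are \emph{bad}, that is, contain none. Let $Y$ be inclusion-maximal among the sets that lie in at least $h(rb)^{-|Y|}$ bad members; the empty set qualifies. Let $h'$ be the number of bad members containing $Y$. Then $|Y|\le b$, so $h'\ge p\delta(rb)^{-b}\ge\max\{r,\delta^{2/3}\}$ for large $\delta$. By maximality, every element outside $Y$ lies in fewer than $h'/(rb)$ of these $h'$ members. Select one of them, and discard it together with all those that meet it outside $Y$. This discards at most $h'/r$ members, so we can select $r$ times. Hence $Y$ is a kernel, a contradiction.

Now consider the at most $Kn$ pairs $(v,a)$ with $v\in U$ and $a\in N(v)$. The \emph{label} $\Lambda(v,a)\subseteq U\cup\cC$ consists of the members of $\cC$ that separate $v$ from $a$, and of $a$ itself if $a\in U$. Every member of $\cC$ lies in at most $4\delta$ labels, so the labels have total size at most $5Kn$. We discard the at most $5Kpn$ pairs whose label has more than $b$ elements.

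For each $v$, divide the remaining pairs $(v,a)$ into two groups according to the side of $C_v$ that contains $a$. If $C_v$ is not defined, use one group. Apply the claim to the labels of each group. After discarding at most $2p\delta|U|\le2Kpn$ further pairs, we can fix for every remaining pair $(v,a)$ a kernel $Y\subseteq\Lambda(v,a)$ of its group, together with its $r$ labels. The kernel contains no vertex: as $G$ is simple, a vertex occurs in at most one label at $v$.

Let $R_0$ contain every element of $U\cup\cC$ independently with probability $p$. If one of the $r$ labels fixed for $(v,a)$, say $\Lambda(v,a')$, satisfies $\Lambda(v,a')-Y\subseteq R_0$, put $\pi_v(a):=a'$. Otherwise discard the pair. As the $r$ sets $\Lambda(v,a')-Y$ are disjoint, this happens with probability at most $(1-p^b)^r\le p$. In expectation, at most $8Kpn$ pairs are discarded altogether.

Obtain $R$ from $R_0$ by adding every $v\in U$ for which $C_v\in R_0$ or more than $\zeta\delta$ pairs $(v,a)$ were discarded. The expected size of $R$ is at most
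\[
\Big(2Kp+Kp+\frac{8Kp}\zeta\Big)\frac n\delta\le\frac{\zeta n}\delta ,
\]
and we fix an outcome with $|R|\le\zeta n/\delta$.

Let $v\in U-R$ and $\pi_v(a)=a'$. If $a'\in U$, then $a'\in\Lambda(v,a')-Y\subseteq R$. So $\pi_v$ maps into $V-(U-R)$. Property~(i) holds by the choice of $R$ and of the groups. If $S\in\cC-R$ separates $v$ from $a'$, then $S\in Y$. Hence $S$ lies in $\Lambda(v,a)$ and in at least $\delta^{2/3}$ labels at $v$, which is Property~(ii).
\end{proof}

\end{document}
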